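\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\ALG}{\mathbf{ALG}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The Optimal Prophet Inequality for Combinatorial Auctions\\
with One Subadditive Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online combinatorial auction, buyers with independent random valuations
arrive one by one, and each must be given a bundle of items on arrival. If all
valuations are XOS, the best online policy guarantees exactly half of the
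expected optimal welfare. For subadditive valuations a smaller constant
guarantee is known, and it is natural to ask whether any loss is necessary. We
answer this question exactly for markets in which one buyer is subadditive and
the others are XOS. The optimal competitive ratio for these markets is
\[
  \frac{e^3-2e+1}{2e^3-3e+2}\approx 0.46004 .
\]
The policy that attains it sets a threshold for each item from either one or two
simulated copies of the market, and it works wherever the subadditive buyer
stands in the arrival order. The matching upper bound holds for every online
policy, regardless of running time. We also determine the smallest market in
which subadditivity matters: a ratio of one half is attainable with any three
subadditive buyers, but not with four.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller with a fixed stock often has to serve each buyer before meeting the
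next. Prophet inequalities measure the cost of this requirement, by comparing an
online policy with a prophet who sees all valuations in advance. For one item and
independent buyers, the best guarantee is one half \citep{KS78,SC84}. The same
guarantee holds for many items when valuations are XOS, that is, maxima of
additive functions \citep{FGL15}.

The next class in the standard hierarchy consists of the subadditive valuations,
which assume only that a union of bundles is worth no more than the sum of its
parts. After a sequence of improvements, \citet{CC23} proved a guarantee of
$1/(6+\varepsilon)$ for this class. Their result leaves open whether one half is
attainable. We know of no published bound that excludes it.

The question already arises when only one buyer fails to be XOS. To protect a
future XOS buyer, a policy need only keep each item available with sufficient
probability. A subadditive buyer also cares about how the availabilities of
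different items are correlated. How much welfare does it cost to accommodate such
a buyer?

\head{Summary of Contributions:}
We call an instance \emph{nearly XOS} if all buyers are subadditive and all but
at most one are XOS. Let
\begin{equation}\label{eq:alpha}
  \alpha:=\frac{e^3-2e+1}{2e^3-3e+2}\approx 0.46004 .
\end{equation}
We (i) design an $\alpha$-competitive policy for nearly XOS instances, (ii) prove
that no online policy does better on these instances, and (iii) show that four is
the least number of subadditive buyers for which one half is unattainable.

\head{Developing an Online Policy:}
Our \emph{sample threshold policy} views the real market as one of $k$
exchangeable copies, where $k\in\{2,3\}$ is random. For every item, the copy with
the weakest early demand leaves that item unallocated until the subadditive buyer
arrives. The leftovers of the $k$ copies therefore cover all items, and
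subadditivity gives that buyer a $1/k$ share of her benchmark value. Two copies
favor her, and three copies favor the XOS buyers before her. A suitable mixture
gives both a fraction $\alpha$ (Theorem~\ref{thm:policy}).

\head{Upper Bound on Online Policies:}
Our hard instance has many XOS buyers followed by one subadditive buyer, who is
rarely present but very valuable when she is. The prophet can serve the XOS
buyers without waste. Online, the sets they can use overlap like independent
random sets. As a result, whenever $k$ possible leftover sets cover all items,
the corresponding XOS allocations have low total value. We turn this fact into a
set-cover valuation for the last buyer, and obtain the matching bound $\alpha$
(Theorem~\ref{thm:upper}).

\head{Small Markets:}
With three subadditive buyers, one fair coin suffices to guarantee one half
(Proposition~\ref{prop:three}). With four buyers, three of whom are XOS, no policy
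guarantees more than $53/107$ (Proposition~\ref{prop:four}).

\medskip
Our tight result covers one buyer outside XOS. We do not determine the optimal
ratio when arbitrarily many buyers are outside XOS. For that case we prove only
that the ratio is at most $\alpha$.

Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up
the model. Section~\ref{sec:policy} contains the policies and
Section~\ref{sec:upper} the upper bounds. We conclude in
Section~\ref{sec:conclusion}. Three calculations are deferred to the appendices.

\section{Related Work}\label{sec:lit}

Our results and proofs draw on three lines of research.

\head{Prophet Inequalities for Combinatorial Auctions:}
\citet{FGL15} obtain the ratio one half for XOS buyers with posted item prices,
and \citet{DFKL20} place this result in a general framework of balanced prices.
For subadditive buyers and $m$ items, \citet{DKL20} obtain a ratio of
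$\Omega(1/\log\log m)$, and \citet{CC23} obtain the first constant ratio. The last
paper is the closest to ours. It assigns random scores to items and compares real
scores with simulated ones. Its Mirror Lemma uses the symmetry between the two to
apply subadditivity. We use the same principle, with two differences. (i) We mix
between two and three copies of the market. (ii) We derive explicit scores from
the supporting prices of the XOS buyers, which permits an exact analysis.

\head{Sample Thresholds and Ex Ante Relaxations:}
For one item, \citet{RWW20} show that the maximum of one sample per buyer is an
optimal threshold. Our rule for two copies applies their threshold to scores.
Supporting prices of a resampled optimal allocation are standard in the XOS
literature \citep{FGL15}. Replacing independent values by a Poisson process is
also a known device; see, e.g., \citet{Harb23}. After the subadditive buyer has
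left, our policy divides a target acceptance probability by the ex ante
probability that the item is available, as in \citet{Alaei14}.

\head{Hard Instances for Welfare Maximization:}
Families of mutually independent partitions are the usual source of $1-1/e$ bounds
for coverage and XOS problems \citep{Feige98,DNS10}. Set-cover functions are the
usual examples of subadditive valuations that are far from XOS
\citep{Feige09,BR11}. A rare and valuable last buyer gives the classical bound of
one half. Our instance combines these three ingredients. What we add is the choice
of covering costs, which charge a leftover set according to the welfare that
earlier buyers can draw from its complement.

\section{Model}\label{sec:model}

There is a finite set $M$ of items and a finite sequence of buyers
$1,2,\dots$, who arrive in this order. A \emph{valuation} is a monotone function
$v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. We write $[n]=\{1,\dots,n\}$.

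\begin{definition}[Subadditive and XOS Valuations]
A valuation $v$ is \emph{subadditive} if $v(A\cup B)\le v(A)+v(B)$ for all
$A,B\subseteq M$. It is \emph{XOS} if it is the pointwise maximum of finitely many
nonnegative additive functions.
\end{definition}

Every XOS valuation is subadditive. Buyer $i$ draws her valuation $v_i$ from a
distribution with finite support, independently of the other buyers. We call her
subadditive, or XOS, if every valuation in the support has that property.

An \emph{online policy} knows the distributions and the arrival order. When buyer
$i$ arrives, the policy observes $v_i$ and irrevocably gives her a set $A_i$ of
unallocated items. It may randomize, and its running time is unrestricted. Its
expected welfare is $\ALG=\E\sum_i v_i(A_i)$. The benchmark is
\[
  \OPT=\E\Big[\max_{\text{disjoint }B_1,B_2,\dots}\ \sum_i v_i(B_i)\Big].
\]

\begin{definition}[Competitive Ratio]
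A policy is \emph{$c$-competitive} on a class of instances if
$\ALG\ge c\cdot\OPT$ on every instance in the class.
\end{definition}

The same constants govern the policy and the upper bound. Define
\[
  q=1-\frac1e,\qquad a_k=q-\frac{q^k}{k},\qquad
  \beta=\frac{1}{q+q^2-q^3},\qquad L=2(1-\beta a_2),\qquad p=6\alpha-2 .
\]
Numerically, $a_2\approx0.432$, $a_3\approx0.548$, $\beta\approx1.284$,
$L\approx0.890$, and $p\approx0.760$. Informally, $a_k$ is the share that the XOS
buyers can receive when the subadditive buyer is guaranteed the share $1/k$. The
following lemma is proved in Appendix~\ref{app:constants}.

\begin{lemma}[Relations among the Constants]\label{lem:constants}
The following statements hold.
\begin{enumerate}
\item[(i)] $k(1-\beta a_k)\ge L$ for every integer $k\ge1$, with equality for
  $k\in\{2,3\}$. Moreover, $5(1-\beta q)\ge L$.
\item[(ii)] $\alpha=1/(\beta+L)$.
\item[(iii)] $p/2+(1-p)/3=\alpha$ and $p\,a_2+(1-p)\,a_3=\alpha$.
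\end{enumerate}
\end{lemma}

\section{Policy Design and Analysis}\label{sec:policy}

In Section~\ref{sec:exante} we convert the prophet's allocation into independent
requests and scores. Section~\ref{sec:st} uses them to define and analyze our main
policy. Section~\ref{sec:three} treats markets with three buyers.

\subsection{Ex Ante Solution}\label{sec:exante}

Fix a nearly XOS instance and an index $s$ such that every buyer other than $s$ is
XOS. We call the buyers $i<s$ \emph{early} and the buyers $i>s$ \emph{late}. Fix
also a rule that selects an optimal allocation for every valuation profile.

When buyer $i$ arrives, we draw fresh valuations for all other buyers and apply
this rule to the resulting profile. The bundle that it gives to $i$ is her
\emph{request}, denoted by $O_i$. The pairs $(v_i,O_i)$ are independent across
buyers, and each has the same law as under the prophet's allocation. With
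$x_{ij}=\Prob(j\in O_i)$, we therefore have
\begin{equation}\label{eq:exante}
  \sum_i x_{ij}\le1\quad\text{for all }j\in M,
  \qquad\qquad \sum_i\E\,v_i(O_i)=\OPT .
\end{equation}
For $i\ne s$, the XOS property provides \emph{supporting prices} $Y_{ij}\ge0$,
which vanish outside $O_i$ and satisfy
\begin{equation}\label{eq:support}
  \sum_{j\in O_i}Y_{ij}=v_i(O_i),\qquad\qquad
  \sum_{j\in A}Y_{ij}\le v_i(A)\quad\text{for all }A\subseteq M .
\end{equation}
We take them to be a fixed function of $(v_i,O_i)$.

Next we put the early requests for an item $j$ on a common scale. Let
$m_j=\sum_{i<s}x_{ij}$. List the pairs $(i,y)$ with $i<s$ and
$\Prob(j\in O_i,\,Y_{ij}=y)>0$ in nonincreasing order of $y$. Starting from $0$,
assign them consecutive half-open intervals whose lengths are these probabilities.
The intervals partition $[0,m_j)$. We assign the remainder $[m_j,1)$ to a
fictitious buyer $0$, who arrives first and requests $j$ at price $0$ with
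probability $1-m_j$.

Let $J_{ij}$ be the union of the intervals of buyer $i$, and let $y_j(t)$ be the
price attached to the point $t\in[0,1)$. Then $y_j$ is nonincreasing, it vanishes
on $[m_j,1)$, and
\begin{equation}\label{eq:area}
  \int_0^1y_j(t)\,dt=\sum_{1\le i<s}\E\,Y_{ij}.
\end{equation}

\begin{definition}[Scores]
For $0\le i<s$, the \emph{score} $\sigma_{ij}$ is generated as follows. If buyer
$i$ requests $j$ at price $y$, draw $t$ uniformly from the interval of $(i,y)$,
and set $\sigma_{ij}=t$ with probability $\exp(-|J_{ij}\cap[0,t]|)$. In all other
cases, set $\sigma_{ij}=\infty$.
\end{definition}

Smaller scores correspond to higher prices, and $Y_{ij}=y_j(\sigma_{ij})$ whenever
the score is finite. Score vectors are independent across buyers. The score
$\sigma_{ij}$ has density $\exp(-|J_{ij}\cap[0,t]|)$ on $J_{ij}$. Hence, for a
fixed item $j$, the scores have the following joint law:
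\begin{equation}\label{eq:poisson}
  \begin{minipage}{0.8\textwidth}
  draw a Poisson process of rate one on $[0,1)$, and let $\sigma_{ij}$ be its
  first point in $J_{ij}$, or $\infty$ if it has no point there.
  \end{minipage}
\end{equation}
The scores of different items may be correlated.

\subsection{Sample Threshold Policy}\label{sec:st}

We regard the real scores as copy $1$ of the early market and simulate $k-1$
further copies. Let $X^c_j$ denote the smallest score for item $j$ in copy $c$.
The policy is stated in Algorithm~1. It distinguishes between \emph{claiming} an
item and \emph{receiving} it. A claim excludes all subsequent early buyers, but an
item that is claimed and not received stays available to the late buyers. The
cutoffs $t_j$ are deterministic and are specified after Lemma~\ref{lem:claim}.

\begin{figure}[ht]
\hrule\smallskip
\noindent\textbf{Algorithm 1:} Sample Threshold Policy
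\smallskip\hrule\smallskip
\noindent\textbf{Offline Phase:}
\begin{enumerate}\itemsep0pt
\item Set $k=2$ with probability $p$, and $k=3$ otherwise. Draw a uniformly random
  ordering of $[k]$ for breaking ties.
\item For each $c\in\{2,\dots,k\}$, draw an independent copy of the score vectors
  of buyers $0,\dots,s-1$.
\item For each item $j$, set $T_j=\min\{1,\ \max_{2\le c\le k}X^c_j\}$.
\end{enumerate}
\noindent\textbf{Online Phase:}
\begin{enumerate}\itemsep0pt
\item Each buyer $i=0,\dots,s-1$ claims every unclaimed item $j$ with
  $\sigma_{ij}<T_j$. She receives such an item if also $\sigma_{ij}<t_j$.
\item For $c\in[k]$, let $\Lambda_c$ be the set of items $j$ for which $X^c_j$ is
  the largest of $X^1_j,\dots,X^k_j$, with ties broken by the random ordering.
  Buyer $s$ receives $O_s\cap\Lambda_1$.
\item Each buyer $i>s$ receives each unallocated item $j\in O_i$ with probability
  $\alpha/\big(1-\alpha\sum_{1\le l<i}x_{lj}\big)$, using fresh randomness.
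\end{enumerate}
\hrule
\end{figure}

The policy is feasible. If $j\in\Lambda_1$, then $X^1_j\ge T_j$, so no early buyer
has claimed $j$. The probability in the last step is at most
$\alpha/(1-\alpha)<1$.

\begin{theorem}[Competitive Ratio of the Sample Threshold Policy]\label{thm:policy}
The sample threshold policy is $\alpha$-competitive on nearly XOS instances.
\end{theorem}

The main step is to show that claims with small scores are frequent enough. Let
$H_j(t)$ be the probability that item $j$ is claimed with a score below $t$. This
function does not depend on the cutoffs. It is continuous, because finite scores
have densities.

\begin{lemma}[Lower Bound on Claims]\label{lem:claim}
For every item $j$ and every $t\in[0,1]$, we have $H_j(t)\ge\alpha t$.
\end{lemma}

The proof is in Appendix~\ref{app:claim}. By the lemma and continuity, we can
choose $t_j\in[0,m_j]$ with
\[
  H_j(t_j)=\alpha m_j .
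\]
Buyer $0$ has no score below $m_j$, so she never receives an item. We now bound
the contributions of the three groups of buyers in turn.

\begin{lemma}[Contribution of the Early Buyers]\label{lem:early}
Item $j$ is received by an early buyer with probability $\alpha m_j$, and
$\sum_{1\le i<s}\E\,v_i(A_i)\ge\alpha\sum_{1\le i<s}\E\,v_i(O_i)$.
\end{lemma}

\begin{proof}
The first statement is the definition of $t_j$. For the second, fix $j$ and $z>0$.
The set $\{t:y_j(t)>z\}$ is an interval $[0,\tau_z)$ with $\tau_z\le m_j$. The
probability that an early buyer receives $j$ and has a supporting price above $z$
is
\[
  H_j(\min\{\tau_z,t_j\})=\min\{H_j(\tau_z),\alpha m_j\}\ge\alpha\tau_z .
\]
Integrating over $z$ shows that the expected supporting price collected on $j$ is
at least $\alpha\int_0^1y_j(t)\,dt$. Now sum over $j$ and apply \eqref{eq:support}
and \eqref{eq:area}.
\end{proof}

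\begin{lemma}[Contribution of the Subadditive Buyer]\label{lem:special}
Buyer $s$ receives item $j$ with probability $\alpha x_{sj}$, and
$\E\,v_s(A_s)\ge\alpha\,\E\,v_s(O_s)$.
\end{lemma}

\begin{proof}
Condition on $k$. The copies are independent and identically distributed, and ties
are broken symmetrically. Thus $\Lambda_1,\dots,\Lambda_k$ are identically
distributed random sets that partition $M$. They are independent of $(v_s,O_s)$.
It follows that $\Prob(j\in O_s\cap\Lambda_1\mid k)=x_{sj}/k$. By subadditivity,
\[
  \E\,v_s(O_s)\le\sum_{c=1}^k\E\big[v_s(O_s\cap\Lambda_c)\mid k\big]
  =k\,\E\big[v_s(A_s)\mid k\big].
\]
Both statements follow because $\E[1/k]=\alpha$, by
Lemma~\ref{lem:constants}(iii).
\end{proof}

\begin{lemma}[Contribution of the Late Buyers]\label{lem:late}
Every buyer $i>s$ receives item $j$ with probability $\alpha x_{ij}$, and
$\E\,v_i(A_i)\ge\alpha\,\E\,v_i(O_i)$.
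\end{lemma}

\begin{proof}
We use induction on $i$. By the two preceding lemmas and the induction hypothesis,
item $j$ is unallocated when $i$ arrives with probability
$1-\alpha\sum_{1\le l<i}x_{lj}$. This event is independent of $(v_i,O_i)$. Hence,
conditional on $(v_i,O_i)$, buyer $i$ receives each $j\in O_i$ with probability
exactly $\alpha$. The bound on her value follows from \eqref{eq:support}.
\end{proof}

Adding Lemmas~\ref{lem:early}, \ref{lem:special}, and~\ref{lem:late} and using
\eqref{eq:exante} gives $\ALG\ge\alpha\cdot\OPT$. This proves
Theorem~\ref{thm:policy}.

\subsection{A Policy for Three Buyers}\label{sec:three}

In very small markets subadditivity costs nothing, even if no buyer is XOS.

\begin{proposition}[Competitive Ratio with Three Buyers]\label{prop:three}
There is a $1/2$-competitive policy for instances with at most three subadditive
buyers.
\end{proposition}

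\begin{proof}
Adding buyers of zero value if necessary, assume that there are three buyers.
Define requests as in Section~\ref{sec:exante}; this does not use the XOS
property. Choose $i\in\{1,2\}$ by a fair coin. Give $O_i$ to buyer $i$ and
$M\setminus O_i$ to buyer $3$. Each buyer $i\in\{1,2\}$ then obtains
$\frac12\E\,v_i(O_i)$ in expectation.

Let $(B_1,B_2,B_3)$ be the selected optimal allocation for a fresh profile that is
independent of $v_3$. For each $i\in\{1,2\}$, the pair $(v_3,O_i)$ has the same
law as $(v_3,B_i)$. Since $B_1$ and $B_2$ are disjoint, their complements cover
$M$. Buyer $3$ therefore obtains
\[
  \tfrac12\,\E\big[v_3(M\setminus B_1)+v_3(M\setminus B_2)\big]
  \ge\tfrac12\,\E\,v_3(M)\ge\tfrac12\,\E\,v_3(O_3).
\]
The claim follows from \eqref{eq:exante}.
\end{proof}

This ratio is optimal by the classical example with one item and two buyers. The
first buyer has value $1$, and the second has value $1/\delta$ with probability
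$\delta$ and value $0$ otherwise. There $\ALG\le1$ and $\OPT=2-\delta$.

\section{Upper Bounds on Competitive Ratio}\label{sec:upper}

Section~\ref{sec:tight} introduces a family of instances and uses it to match
Theorem~\ref{thm:policy}. Section~\ref{sec:four} specializes the same family to
four buyers.

\subsection{Upper Bound for Any Online Policy}\label{sec:tight}

\begin{theorem}[Upper Bound on Achievable Competitive Ratio]\label{thm:upper}
For every $\varepsilon>0$, there is a nearly XOS instance on which every online
policy satisfies $\ALG\le(\alpha+\varepsilon)\,\OPT$.
\end{theorem}

The instances have four parameters: integers $n,K\ge2$, a probability
$\delta\in(0,1)$, and a weight $\gamma>0$. We write $q_n=1-(1-1/n)^n$ and require
$\gamma q_n<1$.

\head{Instance $\mathcal I(n,K,\gamma,\delta)$:}
There are $n+1$ buyers. Let $\Theta=[K]^n$, and call its elements \emph{profiles}.
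The items are all functions $f:\Theta\to[n]$, and $\mu$ is the uniform probability
measure on the item set $M$. Put
\[
  S_i(\theta)=\{f\in M:f(\theta)=i\}.
\]
For each profile $\theta$, the sets $S_1(\theta),\dots,S_n(\theta)$ partition $M$
into equal parts. The partitions of different profiles are mutually independent
under $\mu$.

Buyer $i\in[n]$ draws a type $\theta_i$ uniformly from $[K]$ and has the XOS
valuation
\begin{equation}\label{eq:xosval}
  v_i(A)=\gamma\max_{z\in\Theta:\ z_i=\theta_i}\mu\big(A\cap S_i(z)\big).
\end{equation}

To describe the last buyer, call a sequence $\mathbf z=(z(1),\dots,z(n))$ of $n$
\emph{distinct} profiles a \emph{list}, and let
$D(\mathbf z)=\bigcup_{i\in[n]}S_i(z(i))$. By independence,
$\mu(D(\mathbf z))=q_n$. Define the \emph{cost} of a set $R\subseteq M$ by
\begin{equation}\label{eq:cost}
  \kappa(R)=1-\gamma\max_{\text{lists }\mathbf z}\mu\big(D(\mathbf z)\setminus R\big),
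  \qquad\text{so that}\quad 0<1-\gamma q_n\le\kappa(R)\le1 .
\end{equation}
Let $w(R)$ be the cost of a cheapest cover of $R$:
\[
  w(R)=\min\Big\{\sum_{c=1}^k\kappa(R_c):\ k\ge0,\
  R\subseteq R_1\cup\dots\cup R_k\Big\}.
\]
The empty cover gives $w(\emptyset)=0$. The function $w$ is monotone, it is
subadditive because covers can be concatenated, and it satisfies $w\le\kappa$.
Buyer $n+1$ has valuation $w/\delta$ with probability $\delta$, and the zero
valuation otherwise.

\medskip
The cost in \eqref{eq:cost} is chosen so that any welfare given to the XOS buyers
is lost on the last buyer. The next lemma makes this precise.

\begin{lemma}[Values of the Policy and the Prophet]\label{lem:values}
In instance $\mathcal I(n,K,\gamma,\delta)$, every online policy satisfies
$\ALG\le1+\gamma n^2/K$. Moreover, $\OPT\ge(1-\delta)\gamma+w(M)$.
\end{lemma}

\begin{proof}
Let $z(i)$ attain the maximum in \eqref{eq:xosval} for the set $A_i$ that buyer
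$i$ receives, with ties broken by a fixed rule. Then $z(i)$ is determined by
$\theta_1,\dots,\theta_i$ and the policy's randomness. For $l>i$, the $l$-th
coordinate of $z(l)$ is $\theta_l$, which is uniform and independent of $z(i)$.
Hence $\Prob(z(i)=z(l))\le1/K$, and $\mathbf z=(z(1),\dots,z(n))$ is a list with
probability at least $1-n^2/K$.

Let $R$ be the set of items left after buyer $n$. Conditional on the history, the
last buyer contributes at most $w(R)\le\kappa(R)$ in expectation. The sets $A_i$
are disjoint and avoid $R$. So if $\mathbf z$ is a list, then
\[
  \sum_{i=1}^nv_i(A_i)=\gamma\sum_{i=1}^n\mu\big(A_i\cap S_i(z(i))\big)
  \le\gamma\,\mu\big(D(\mathbf z)\setminus R\big)\le1-\kappa(R).
\]
If $\mathbf z$ is not a list, we still have $\sum_{i\le n}v_i(A_i)\le\gamma$ and
$\kappa(R)\le1$. This proves the bound on $\ALG$.

When the last buyer has the zero valuation, the prophet can give $S_i(\theta)$ to
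each buyer $i\le n$, where $\theta$ is the realized profile. This yields welfare
$\gamma$. Otherwise the prophet can give $M$ to the last buyer, which yields
$w(M)/\delta$.
\end{proof}

It remains to show that $w(M)$ is large. Consider a cover $R_1,\dots,R_k$ of $M$.
For each $c$, let $D_c=D(\mathbf z^c)$, where the list $\mathbf z^c$ attains the
maximum in the definition of $\kappa(R_c)$. The cost of the cover is
\begin{equation}\label{eq:cover}
  k-\gamma\sum_{c=1}^k\mu(D_c\setminus R_c).
\end{equation}
Every item belongs to some $R_c$. So every item in $\bigcap_cD_c$ is missing from
at least one of the sets $D_c\setminus R_c$, and
\begin{equation}\label{eq:waste}
  \sum_{c=1}^k\mu(D_c\setminus R_c)\le kq_n-\mu\Big(\bigcap_{c=1}^kD_c\Big).
\end{equation}
Different lists may share profiles, so the sets $D_c$ need not be independent. The
following lemma, proved in Appendix~\ref{app:overlap}, shows that sharing cannot
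reduce their intersection by much.

\begin{lemma}[Overlap of Lists]\label{lem:overlap}
For any lists $\mathbf z^1,\dots,\mathbf z^k$,
\[
  \mu\Big(\bigcap_{c=1}^kD(\mathbf z^c)\Big)\ge q_n^k-\frac{k(k-1)}{n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\gamma=\beta$. This is allowed for large $n$, since $q_n\to q$ and
$\beta q<1$. By \eqref{eq:cost}, a cover of $M$ by five or more sets costs at least
$5(1-\beta q_n)$. For smaller covers we use \eqref{eq:cover}, \eqref{eq:waste}, and
Lemma~\ref{lem:overlap}. Together these bounds give $w(M)\ge L_n$, where
\[
  L_n=\min\Big\{5(1-\beta q_n),\
  \min_{1\le k\le4}\Big(k(1-\beta q_n)+\beta q_n^k-\frac{12\beta}{n}\Big)\Big\}.
\]
The number $L_n$ does not depend on $K$ or $\delta$, and $L_n\to L$ by
Lemma~\ref{lem:constants}(i). Set $K=n^3$ and $\delta=1/n$. For large $n$,
Lemma~\ref{lem:values} shows that every online policy satisfies
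\[
  \frac{\ALG}{\OPT}\le\frac{1+\beta/n}{(1-1/n)\beta+L_n}.
\]
The right side tends to $1/(\beta+L)$, which equals $\alpha$ by
Lemma~\ref{lem:constants}(ii).
\end{proof}

\subsection{Upper Bound with Four Buyers}\label{sec:four}

We now show that Proposition~\ref{prop:three} does not extend to one more buyer.

\begin{proposition}[Upper Bound with Four Buyers]\label{prop:four}
For every $\varepsilon>0$, there is an instance with three XOS buyers and one
subadditive buyer on which every online policy satisfies
$\ALG\le(53/107+\varepsilon)\,\OPT$.
\end{proposition}

\begin{proof}
Take $n=3$ and $\gamma=54/53$. Then $q_3=19/27$ and $\gamma q_3=38/53<1$. We claim
that every cover $R_1,\dots,R_k$ of $M$ costs at least $1$. For $k=1$ the cost is
$\kappa(M)=1$. For $k\ge4$ it is at least $4\cdot15/53>1$, by \eqref{eq:cost}.

Let $k\in\{2,3\}$. An item $f$ lies outside $D_1\cup D_2$ exactly when it satisfies
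six conditions of the form $f(\theta)\ne i$. Let $r_\theta$ be the number of values
that these conditions forbid at $\theta$. The profiles within a list are distinct,
so $r_\theta\le2$, and clearly $\sum_\theta r_\theta\le6$. Since
$1-r/3\ge3^{-r/2}$ for $r\in\{0,1,2\}$,
\[
  \mu\big(M\setminus(D_1\cup D_2)\big)=\prod_\theta\Big(1-\frac{r_\theta}{3}\Big)
  \ge\frac1{27}.
\]
Every item lies in at most $k-1$ of the sets $D_c\setminus R_c$. An item outside
$D_1\cup D_2$ lies in at most $k-2$ of them. By \eqref{eq:cover}, the cover thus
costs at least $k-\gamma(k-1-1/27)$. This equals $54/53$ for $k=2$ and $1$ for
$k=3$, which proves the claim.

Hence $w(M)\ge1$. As $K\to\infty$ and $\delta\to0$, the bound on $\ALG/\OPT$ from
Lemma~\ref{lem:values} tends to $1/(\gamma+1)=53/107$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Adding one subadditive buyer to an XOS market lowers the optimal competitive ratio
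from $1/2$ to exactly $(e^3-2e+1)/(2e^3-3e+2)$. The policy and the hard instance
reflect the same trade-off. If $k$ leftover sets must cover all items, then the
subadditive buyer is guaranteed a share $1/k$, and the earlier XOS buyers can be
guaranteed a share $a_k$ but no more. The best balance mixes $k=2$ and $k=3$.

Several questions are not answered here. The first is the optimal ratio with two or
more buyers outside XOS. Our policy preserves a cover only until buyer $s$
arrives, so it does not extend directly. The second is the exact ratio for four
buyers. Finally, our hard instances have a very large number of items, and it would
be interesting to know how few items suffice to rule out a ratio of one half.

\appendix

\section{Proofs for Section~\ref{sec:model}}

\subsection{Proof of Lemma~\ref{lem:constants}}\label{app:constants}

\textbf{Part (i):} The function
\[
  h(k)=k(1-\beta a_k)=k(1-\beta q)+\beta q^k
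\]
is convex in $k$, and $h(3)-h(2)=1-\beta(q+q^2-q^3)=0$. Its minimum over the
positive integers is therefore $h(2)=h(3)=L$. Also $1-\beta q=\beta q^2/e$, so
\[
  5(1-\beta q)-L=3(1-\beta q)-\beta q^2=\beta q^2\Big(\frac3e-1\Big)>0 .
\]

\noindent\textbf{Part (ii):} We have $q+q^2-q^3=(e^3-2e+1)/e^3$. Hence
\[
  \beta+L=2+\beta(1-q)^2=2+\frac{e}{e^3-2e+1}=\frac1\alpha .
\]

\noindent\textbf{Part (iii):} The first identity follows from $p=6\alpha-2$. By
part (i), $\beta a_k+L/k=1$ for $k\in\{2,3\}$. Averaging these two equations with
weights $p$ and $1-p$ gives
\[
  \beta\big(p\,a_2+(1-p)\,a_3\big)+L\alpha=1 .
\]
By part (ii), $1-L\alpha=\beta\alpha$, and the second identity follows. \qed

\section{Proofs for Section~\ref{sec:policy}}

\subsection{Proof of Lemma~\ref{lem:claim}}\label{app:claim}

Fix an item and drop its index. We first bound $H$ from below by a function $G$
that does not depend on the instance. We then compute $G'$ and show that
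$G(t)\ge\alpha t$.

\head{Step (i):}
Represent the real scores as in \eqref{eq:poisson}, with the Poisson process
independent of the threshold $T$. Let $u=\min\{t,T\}$. Suppose that the process has
a point in $[0,u)$ and no point in $[u,T)$. Then some score is below $T$, and every
score below $T$ is below $t$. The item is therefore claimed with a score below $t$,
whichever of these scores arrives first. Thus
\[
  H(t)\ \ge\ G(t):=\E\big[(1-e^{-u})e^{-(T-u)}\big]
  =\int_0^te^{r}\,\E\big[e^{-T}\,\I(T>r)\big]\,dr .
\]

\head{Step (ii):}
Put $b=1/e$. In each copy, the smallest score exceeds $r$ with probability $e^{-r}$
for $r\in[0,1]$. So, given $k$, the variable $Z=e^{-T}$ is distributed as the
maximum of $b$ and the minimum of $k-1$ independent uniform variables on $[0,1]$.
For $a\in(b,1]$, this gives
\begin{align*}
  \E\big[Z\,\I(Z<a)\mid k=2\big]
    &=b^2+\int_b^az\,dz=\frac{a^2+b^2}{2},\\
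  \E\big[Z\,\I(Z<a)\mid k=3\big]
    &=b(2b-b^2)+\int_b^a2z(1-z)\,dz=a^2-\frac{2a^3}{3}+b^2-\frac{b^3}{3}.
\end{align*}
At $a=1$ these expressions equal $1-a_2$ and $1-a_3$, since $q=1-b$. By
Lemma~\ref{lem:constants}(iii), $\E Z=1-\alpha$. Consequently,
\[
  G(0)=0,\qquad G(1)=1-\E Z=\alpha .
\]
For $t\in(0,1)$ and $a=e^{-t}$, we also obtain $G'(t)-\alpha=C(a)/a$, where
\[
  C(a)=-\frac{2(1-p)}{3}\,a^3+\Big(1-\frac p2\Big)a^2-\alpha a
       +\frac{p\,b^2}{2}+(1-p)\Big(b^2-\frac{b^3}{3}\Big).
\]

\head{Step (iii):}
Regard $C$ as a cubic polynomial on the real line. Its constant term is positive,
so $C(0)>0$. Since $b<0.37$, $p>3/4$, and $\alpha>0.46$,
\[
  \frac{C(b)}{b}=b+(1-p)\,b(1-b)-\alpha<0.37+\frac1{16}-0.46<0 .
\]
Next, $C(1)=\E Z-\alpha=1-2\alpha>0$. Finally, $C(a)\to-\infty$ as $a\to\infty$.
The cubic therefore has exactly one root in each of $(0,b)$, $(b,1)$, and
$(1,\infty)$.

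As $t$ increases from $0$ to $1$, the value $a=e^{-t}$ decreases from $1$ to $b$.
So $G(t)-\alpha t$ first increases and then decreases. It vanishes at both
endpoints, and hence it is nonnegative on $[0,1]$. \qed

\section{Proofs for Section~\ref{sec:upper}}

\subsection{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}

For a profile $\theta$, let $N_\theta$ be the set of buyers $i$ such that
$z^c(i)=\theta$ for some $c\in[k]$, and let $r_\theta=|N_\theta|$. A profile occurs
at most once in each list, so $r_\theta\le k$. Also $\sum_\theta r_\theta\le kn$.

Draw an item $f$ from $\mu$. Whether $f$ belongs to each $D(\mathbf z^c)$ is
determined by the indicators $\I(f(\theta)=i)$ with $i\in N_\theta$. Indicators of
different profiles are independent. For a single profile with $r_\theta=r\ge1$, the
vector of indicators equals each unit vector with probability $1/n$ and is zero
otherwise.

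Compare this vector with $r$ independent Bernoulli variables of mean $1/n$. The
independent vector is zero with probability $(1-1/n)^r\ge1-r/n$. So the only
outcomes that are more likely under the original law are the unit vectors. The
total variation distance between the two laws is therefore
\[
  \frac rn\Big(1-\Big(1-\frac1n\Big)^{r-1}\Big)\le\frac{r(r-1)}{n^2}.
\]
Making this replacement at every profile changes the probability of any event by at
most
\[
  \sum_\theta\frac{r_\theta(r_\theta-1)}{n^2}\le\frac{k(k-1)}{n}.
\]

After the replacement, the event corresponding to $D(\mathbf z^c)$ says that at
least one of $n$ distinct independent indicators equals one. It is an increasing
event of probability $q_n$. Harris's inequality \citep{Harris60} states that, for
increasing events determined by independent Bernoulli variables, the probability of
their intersection is at least the product of their probabilities. The intersection
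thus has probability at least $q_n^k$ after the replacement, and at least
$q_n^k-k(k-1)/n$ before it. \qed

\end{document}
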